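\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Eu}{\mathcal{E}}
\newcommand{\Jac}{\mathcal{J}}
\newcommand{\aff}{\mathit{aff}}
\begin{document}

\title{A Short Proof of Quantum Superintegrability\\ and Exact Solvability in $N$ Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Coulomb Hamiltonian in $n$ dimensions, with inverse square terms added in $n-1$ coordinates, is known to be maximally superintegrable and exactly solvable. A short, self-contained proof is given. The Runge--Lenz type integral is written as a commutator, which reduces its conservation to two lines. The parabolic and spherical wave functions, the spectrum and the hidden affine Lie algebra all follow from the chain rule and one identity in two variables. The argument also gives a flag preserved by all the integrals, with a gauge factor independent of the angular quantum numbers.
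\end{abstract}

\section{Introduction}

The subject of this article is the Schr\"odinger equation
\begin{equation}\label{ham}
H\psi=E\psi,\qquad H=-\frac12\Delta-\frac{\gamma}{r}+\sum_{i=1}^{n-1}\frac{\beta_i}{x_i^2},\qquad \beta_i=\frac12p_i(p_i-1),
\end{equation}
in the region $x_1,\dots,x_{n-1}>0$ of the Euclidean space $E_n$, where $n\ge2$ and $r=|x|$. A Hamiltonian in $E_n$ is maximally superintegrable if it commutes with $2n-1$ algebraically independent operators, $n$ of which, itself included, commute pairwise. It is exactly solvable if it preserves an infinite flag of finite dimensional spaces of bound states, so that its spectrum is found by algebra. Such a flag usually comes from a hidden Lie algebra of operators $\partial/\partial s_i$ and $s_i\,\partial/\partial s_k$, whose enveloping algebra contains the gauge transformed Hamiltonian \cite{TTW}.

Rodr\'{\i}guez and Winternitz \cite{RW} obtained the following theorem.
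\begin{enumerate}
\item The second order operators (\ref{XZY}) below give two commuting sets, $\{H,X,Z_1,\dots,Z_{n-2}\}$ and $\{H,Y_1,\dots,Y_{n-1}\}$. These $2n-1$ operators are algebraically independent.
\item The two sets have joint eigenfunctions that separate in parabolic and in spherical coordinates, respectively. They are products of Laguerre polynomials, Jacobi polynomials and elementary factors, with energies
\begin{equation}\label{energy}
E=-\frac{\gamma^2}{2\bar N^2},\qquad \bar N=N+\sum_{i=1}^{n-1}p_i+\frac{n-1}{2},\qquad N=0,1,2,\dots
\end{equation}
\item The system is exactly solvable. Replace $H$ and $X$ by
\begin{equation}\label{Qdef}
Q_0=2r(H-E)+2\gamma,\qquad Q_1=2X+2x_n(H-E).
\end{equation}
After separation of variables and a gauge transformation, the $n+1$ operators $Q_0,Q_1,Y_1$, $Z_1,\dots,Z_{n-2}$ lie in the enveloping algebra of $\aff(2,\mathbb R)\oplus\aff(1,\mathbb R)^{\oplus(n-2)}$.
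\end{enumerate}
The first statement holds for all values of the constants. When speaking of bound states we take $\gamma>0$ and $p_i>-1/2$.

The case $n=3$ goes back to Refs.~\cite{MSVW,Ev}, and the general system was found independently in Ref.~\cite{KWMP}. In Ref.~\cite{RW} the operators are transformed to $n$ dimensional curvilinear coordinates, once for each coordinate system. The resulting chains of differential equations are solved, and the operators are then transformed again to exhibit the hidden algebra. The commutation relations and the independence are stated there without proof. Later treatments construct a symmetry algebra first. Liao, Marquette and Zhang \cite{LMZ} derive the spectrum from a chain of quadratic algebras. Dunkl operators lead to a conserved Runge--Lenz vector for any reflection group \cite{FH}, and to deformed conformal algebras for related Coulomb systems \cite{Qu,Ha}.

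Our purpose is to prove all three statements without the curvilinear form of the Hamiltonian and without a symmetry algebra. Two observations make this possible. First, $X$ is the commutator of $\partial/\partial x_n$ with $Y_1$, up to an added function. Second, every separated equation is governed by the one operator $u\partial_u^2+(m+1)\partial_u$. A single identity for a sum of two such operators gives the angular wave functions and the algebraic forms of both $Z_l$ and $Y_1$.

Several ingredients are borrowed. The angular integrals are the partial $sl(2)$ Casimir operators of the coalgebra approach \cite{BH}. Harmonic functions are built one variable at a time as in the method of trees \cite{Vi,DX}. The operators $r\Delta$ and $r\partial_i$ come from the conformal algebra of the hydrogen atom \cite{BK,Qu,Ha}, and (\ref{Qdef}) is taken from Refs.~\cite{TTW,RW}. The commutator form of $X$ extends the familiar fact that $\mathbf p\times\mathbf L-\mathbf L\times\mathbf p$ is a multiple of $[\mathbf L^2,\mathbf p]$. From the theory of special functions, the proof of the theorem uses only the Jacobi and Laguerre equations.

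Statement 1 is proved in Section 2, and statements 2 and 3 in Sections 3.1 and 3.2. Section 3.3 contains two supplements that go beyond the theorem. Section 4 is devoted to conclusions.

\section{Maximal superintegrability of the system in $E_n$}

Put $\beta_n=0$, $\partial_i=\partial/\partial x_i$ and $L_{ik}=x_i\partial_k-x_k\partial_i$. For a nonempty set of indices $I$ let
\[
r_I^2=\sum_{i\in I}x_i^2,\qquad \Eu_I=\sum_{i\in I}x_i\partial_i,\qquad
D_I=\sum_{i\in I}\Big(\partial_i^2-\frac{2\beta_i}{x_i^2}\Big),\qquad d_I=\frac{|I|-2}{2}.
\]
The subscript is dropped when $I=\{1,\dots,n\}$, so that $H=-D/2-\gamma/r$. We define
\begin{equation}\label{cas}
C_I=\sum_{i<k,\ i,k\in I}L_{ik}^2-2r_I^2\sum_{i\in I}\frac{\beta_i}{x_i^2}
=r_I^2D_I-(\Eu_I+d_I)^2+d_I^2 .
\end{equation}
The second equality is the usual splitting of the Laplacian into radial and angular parts, with the same potential term on both sides. The integrals of Ref.~\cite{RW} are
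\begin{equation}\label{XZY}
\begin{gathered}
Z_l=C_{\{1,\dots,l+1\}}\quad(1\le l\le n-2),\qquad Y_j=C_{\{j,\dots,n\}}\quad(1\le j\le n-1),\\
X=\frac12\sum_{k<n}(L_{nk}\partial_k+\partial_kL_{nk})-2x_n\sum_{i<n}\frac{\beta_i}{x_i^2}+\frac{\gamma x_n}{r}.
\end{gathered}
\end{equation}

The operator $C_I$ is built from rotations of the variables in $I$ and a function of degree zero in them. It therefore commutes with functions of $r_I$, with $\Eu_I$, and with all operators in the remaining variables. By (\ref{cas}) it then commutes with $D_I$. If $I\subseteq M$, it follows that $C_I$ commutes with $r_M$, $\Eu_M$ and $D_M$, and hence with $C_M$. Thus every $C_I$ commutes with $H$ and $Y_1$, the $Z_l$ commute among themselves, and so do the $Y_j$.

Since $[\partial_n,L_{nk}]=\partial_k$ for $k<n$, we have
\begin{equation}\label{Xcom}
X=\frac12[\partial_n,Y_1]+\frac{\gamma x_n}{r}.
\end{equation}
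Each $Z_l$ commutes with $\partial_n$, $x_n$, $r$ and $Y_1$, so it commutes with $X$. Moreover
\begin{align*}
[H,[\partial_n,Y_1]]&=[[H,\partial_n],Y_1]=[-\gamma x_n/r^3,Y_1]=\gamma\, r^{-2}[Y_1,x_n/r],\\
[H,x_n/r]&=-\tfrac12[D,x_n/r]=-\tfrac12\,r^{-2}[Y_1,x_n/r].
\end{align*}
The first line uses the fact that $Y_1$ commutes with $H$ and $r$. The second uses (\ref{cas}) and $[\Eu,x_n/r]=0$. Inserting both in (\ref{Xcom}) gives $[H,X]=0$.

It remains to prove independence. A linear relation between ordered monomials in the operators would give, in highest order, a polynomial relation between their principal symbols. That would in turn give a relation between the parts of the symbols of lowest degree in the variables $x_k,\xi_k$ with $1<k<n$. Here $\xi_k$ is the symbol of $\partial_k$. With $\ell_{ik}=x_i\xi_k-x_k\xi_i$, these lowest parts are
\[
H:\ -\tfrac12(\xi_1^2+\xi_n^2),\quad X:\ -\ell_{1n}\xi_1,\quad Y_1:\ \ell_{1n}^2,\quad
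Z_l:\ \sum_{k=2}^{l+1}\ell_{1k}^2,\quad Y_j:\ \sum_{k=j}^{n-1}\ell_{kn}^2\quad(j\ge2).
\]
From them one recovers rationally the squares of the $2n-1$ quantities
\[
\xi_1,\quad\xi_n,\quad\ell_{1n},\qquad \ell_{1k},\quad\ell_{kn}\quad(1<k<n).
\]
These quantities can be given arbitrary nonzero values: choose $\xi_1,\xi_n,x_1,x_n$ to fit the first three, and then solve for each pair $(x_k,\xi_k)$ two linear equations with determinant $\pm\ell_{1n}$. So the $2n-1$ lowest parts generate a field of transcendence degree $2n-1$, and no relation exists. This proves statement 1.

\section{Exact solvability of the system in $E_n$}

\subsection{Solution in parabolic and spherical coordinates}

Call a function $h$ of the variables in $I$ \emph{harmonic on $I$ with index $m$} if
\begin{equation}\label{harm}
D_Ih=0,\qquad (\Eu_I+d_I)h=mh .
\end{equation}
By (\ref{cas}) it satisfies $C_Ih=(d_I^2-m^2)h$. For example, $x_i^{p_i}$ is harmonic on $\{i\}$ with index $p_i-1/2$. For $i=n$ we allow $p_n=0$ or $1$.

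Put $s=r+x_n$, $t=r-x_n$ and
\[
B_m(u)=u\partial_u^2+(m+1)\partial_u .
\]
For harmonic $h$ we have $D(hf)=h\Delta f+2\nabla h\cdot\nabla f$, and likewise for $D_I$. The chain rule then gives
\begin{align}
D_I\big(hf(u)\big)&=4h\,B_m(u)f, && u=r_I^2,\label{ru}\\
rD\big(hf(r)\big)&=h\,B_{2m}(r)f, && I=\{1,\dots,n\},\label{rr}\\
rD\big(hf(s,t)\big)&=2h\,\big(B_m(s)+B_m(t)\big)f, && I=\{1,\dots,n-1\}.\label{rst}
\end{align}
Indeed, let $\sigma=m-d_I$ be the degree of $h$. The three formulas follow, in order, from
\begin{gather*}
|\nabla u|^2=4u,\qquad \Delta u=2|I|,\qquad \nabla h\cdot\nabla u=2\sigma h;\\
|\nabla r|^2=1,\qquad \Delta r=(n-1)/r,\qquad \nabla h\cdot\nabla r=\sigma h/r;\\
|\nabla s|^2=2s/r,\qquad \Delta s=(n-1)/r,\qquad \nabla h\cdot\nabla s=\sigma h/r,\qquad\nabla s\cdot\nabla t=0,
\end{gather*}
where the last line also holds with $s$ and $t$ interchanged.

The identity in two variables mentioned in the Introduction is the following. With $\vartheta=u\partial_u+v\partial_v$,
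\begin{equation}\label{key}
(u+v)\big(B_m(u)+B_{m'}(v)\big)=\vartheta(\vartheta+m+m'+1)+\Jac_{m,m'},
\end{equation}
where
\begin{align}
\Jac_{m,m'}&=uv(\partial_u-\partial_v)^2+\big((m+1)v-(m'+1)u\big)(\partial_u-\partial_v)\label{Juv}\\
&=(1-z^2)\partial_z^2+\big(m-m'-(m+m'+2)z\big)\partial_z,\qquad z=\frac{u-v}{u+v}.\label{Jz}
\end{align}
To check (\ref{key}), expand $\vartheta^2=u^2\partial_u^2+2uv\partial_u\partial_v+v^2\partial_v^2+\vartheta$. To obtain (\ref{Jz}), note that $\partial_u-\partial_v=2(u+v)^{-1}\partial_z$ at fixed $u+v$. The operator (\ref{Jz}) is the Jacobi operator. It has the eigenfunctions $P_J^{(m',m)}(z)$, with eigenvalues $-J(J+m+m'+1)$ \cite[Sec.~4.2]{Sz}. Hence, by (\ref{key}), the polynomial $(u+v)^JP_J^{(m',m)}(z)$ is annihilated by $B_m(u)+B_{m'}(v)$.

Now let $h$ be harmonic on $I$ with index $m$, and let $i\notin I$. Take $u=r_I^2$, $v=x_i^2$ and $m'=p_i-1/2$. Applying (\ref{ru}) to $I$ and to $\{i\}$, we find that for every $J\ge0$
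\begin{equation}\label{step}
h\,x_i^{p_i}\,(u+v)^JP_J^{(p_i-1/2,\,m)}(z)\quad\text{is harmonic on $I\cup\{i\}$ with index}\quad m+p_i+2J+\tfrac12 .
\end{equation}

We run this step in two directions. Starting from $h_0=x_1^{p_1}$ and adjoining $x_2,\dots,x_{n-1}$ gives functions $h_l$, harmonic on $\{1,\dots,l+1\}$. Starting from $h'_n=x_n^{p_n}$ and adjoining $x_{n-1},\dots,x_1$ gives functions $h'_j$, harmonic on $\{j,\dots,n\}$. We denote the variable $z$ of each step by $z_l$ or $z'_j$, and the degree $J$ by $J_l$ or $J'_j$. The indices are
\begin{equation}\label{ind}
m_l=2\sum_{i=1}^{l}J_i+\sum_{i=1}^{l+1}p_i+\frac{l-1}{2},\qquad
m'_j=2\sum_{i=j}^{n-1}J'_i+\sum_{i=j}^{n}p_i+\frac{n-j-1}{2}.
\end{equation}
All factors adjoined after $h_l$ depend on $x_1,\dots,x_{l+1}$ only through $r_{\{1,\dots,l+1\}}$, so they commute with $Z_l$. The same reasoning applies to $Y_j$. Therefore all functions $h_{n-2}f(s,t)$, respectively $h'_1f(r)$, are eigenfunctions of
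\begin{equation}\label{angev}
Z_l\ \text{ with eigenvalue }\ \tfrac14(l-1)^2-m_l^2,\qquad
Y_j\ \text{ with eigenvalue }\ \tfrac14(n-j-1)^2-m_j'^2 .
\end{equation}

We turn to $H$ and $X$, and write $E=-\kappa^2/2$ with $\kappa>0$. From (\ref{cas}) we have
\[
[\partial_n,Y_1]=2x_nD-(2\Eu+n-1)\partial_n .
\]
Also $r[D,r]=2\Eu+n-1$. Thus (\ref{Xcom}) gives $2X+2x_nH=x_nD-r[D,r]\partial_n=[r\partial_n,rD]$, and the operators (\ref{Qdef}) become
\begin{equation}\label{Q}
Q_0=-rD+\kappa^2r,\qquad Q_1=[r\partial_n,rD]+\kappa^2x_n .
\end{equation}
On $h_{n-2}f(s,t)$ the operator $r\partial_n$ acts as $s\partial_s-t\partial_t$. By homogeneity, $[s\partial_s,B_m(s)]=-B_m(s)$. With $m=m_{n-2}$, formulas (\ref{rst}) and (\ref{rr}) now show that
\begin{equation}\label{sep}
\begin{aligned}
Q_0+Q_1&=-4B_m(s)+\kappa^2s,\qquad Q_0-Q_1=-4B_m(t)+\kappa^2t &&\text{on }h_{n-2}f(s,t),\\
Q_0&=-B_{2m'_1}(r)+\kappa^2r &&\text{on }h'_1f(r).
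\end{aligned}
\end{equation}
In the variables $w=\kappa s$, $\kappa t$ and $2\kappa r$, these three operators are multiples of $B_a(w)-w/4$, and
\begin{equation}\label{lag}
e^{w/2}\Big(B_a(w)-\frac w4\Big)e^{-w/2}=w\partial_w^2+(a+1-w)\partial_w-\frac{a+1}{2}.
\end{equation}
The right-hand side has the Laguerre polynomials $L_k^a(w)$ as eigenfunctions, with eigenvalues $-k-(a+1)/2$ \cite[Sec.~5.1]{Sz}. Hence the functions
\begin{align}
\psi&=h_{n-2}\,e^{-\kappa r}L_{N_1}^{m}(\kappa s)\,L_{N_2}^{m}(\kappa t), & N&=N_1+N_2+2\sum_{l=1}^{n-2}J_l,\label{par}\\
\psi&=h'_1\,e^{-\kappa r}L_{N_r}^{2m'_1}(2\kappa r), & N&=N_r+p_n+2\sum_{j=1}^{n-1}J'_j,\label{sph}
\end{align}
satisfy $Q_0\psi=2\kappa\bar N\psi$. The functions (\ref{par}) also satisfy $Q_1\psi=2\kappa(N_1-N_2)\psi$.

The Schr\"odinger equation is $Q_0\psi=2\gamma\psi$. It holds exactly when $\kappa=\gamma/\bar N$, which is (\ref{energy}). For this $\kappa$ the functions (\ref{par}) satisfy
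\begin{equation}\label{lam}
X\psi=\frac{\gamma(N_1-N_2)}{\bar N}\,\psi .
\end{equation}
Each solution is $e^{-\kappa r}\prod_{i<n}x_i^{p_i}$ times a polynomial in $r$ and $x$, so it is square integrable.

Finally, the solutions are separated. At each step (\ref{step}), $u$ and $v$ equal $(u+v)(1\pm z)/2$. At the last step, $u+v$ is $st$ in the first chain and $r^2$ in the second. So (\ref{par}) and (\ref{sph}) are products of functions of one coordinate each. The parabolic and spherical coordinates of Ref.~\cite{RW} are given by $s=\mu^2$, $t=\nu^2$, $z_l=\cos2\theta_{n-l-1}$ and by $r$, $z'_j=-\cos2\theta_j$, respectively. This proves statement 2.

Formula (\ref{rst}) holds for every harmonic $h$, so any other separable coordinates on the sphere $S_{n-2}$ may be used instead. We note two small differences from Ref.~\cite{RW}. The spherical states listed there are those with $p_n=0$. The eigenvalue (\ref{lam}) is printed there with the opposite sign; ours is the sign implied by the formula for $\tilde Q_1$ in that paper.

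\subsection{The hidden affine Lie algebra}

The states (\ref{par}) with principal quantum number at most $N$ span a finite dimensional space $\mathcal H_N$. The flag $\mathcal H_0\subset\mathcal H_1\subset\cdots$ is preserved by $H$. The algebraic form of the operators can be read off from the formulas already obtained. As in Ref.~\cite{RW}, each operator is taken with the preceding $Z$'s fixed at their eigenvalues, and the gauge factor depends on those eigenvalues. A tilde denotes the action on the function that multiplies the stated factor.

Consider first the functions $h_{n-2}e^{-\kappa r}P(s,t)$, with $m=m_{n-2}$. By (\ref{sep}) and (\ref{lag}),
\begin{equation}\label{Qt}
\begin{aligned}
\tilde Q_0+\tilde Q_1&=-4\big(s\partial_s^2+(m+1-\kappa s)\partial_s\big)+2\kappa(m+1),\\
\tilde Q_0-\tilde Q_1&=-4\big(t\partial_t^2+(m+1-\kappa t)\partial_t\big)+2\kappa(m+1).
\end{aligned}
\end{equation}
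The operator $Y_1$ commutes with $e^{-\kappa r}$. On $h_{n-2}P(s,t)$, the operator $r^2D$ acts as $(s+t)(B_m(s)+B_m(t))$, and $\Eu+d$ acts as $s\partial_s+t\partial_t+m+\frac12$. Substituting in (\ref{cas}) and using (\ref{key}) and (\ref{Juv}) with $(u,v)=(s,t)$, we get
\begin{equation}\label{Yt}
\tilde Y_1=st(\partial_s-\partial_t)^2-(m+1)(s-t)(\partial_s-\partial_t)-\big(m+\tfrac12\big)^2+\tfrac14(n-2)^2 .
\end{equation}

The same substitution gives $Z_l$. Let $I=\{1,\dots,l+1\}$, and consider the functions $h_{l-1}x_{l+1}^{p_{l+1}}f$. Here $f$ depends on the variables $u,v$ of the $l$th step, and possibly on $x_{l+2},\dots,x_n$. Put $a=m_{l-1}$ and $b=p_{l+1}-1/2$. Then $r_I^2D_I$ acts as $4(u+v)(B_a(u)+B_b(v))$, and $\Eu_I+d_I$ acts as $2\vartheta+a+b+1$. By (\ref{cas}), (\ref{key}) and (\ref{Jz}),
\begin{equation}\label{Zt}
\tilde Z_l=4(1-z_l^2)\partial_{z_l}^2+4\big(a-b-(a+b+2)z_l\big)\partial_{z_l}-(a+b+1)^2+\tfrac14(l-1)^2 .
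\end{equation}
The coordinates $s,t,z_{l+1},\dots,z_{n-2}$ involve $u$ and $v$ only through $u+v$, so they are constants for this operator.

The operators (\ref{Qt})--(\ref{Zt}) are polynomials of degree two in
\begin{equation}\label{gens}
\partial_s,\quad\partial_t,\quad s\partial_s,\quad t\partial_t,\quad s\partial_t,\quad t\partial_s,\qquad
\partial_{z_l},\quad z_l\partial_{z_l}\quad(1\le l\le n-2).
\end{equation}
For instance, $st\partial_s^2=(t\partial_s)(s\partial_s)-t\partial_s$ and $z^2\partial_z^2=(z\partial_z)^2-z\partial_z$. The operators (\ref{gens}) span $\aff(2,\mathbb R)\oplus\aff(1,\mathbb R)^{\oplus(n-2)}$, the algebra written with the symbol $\mathit{saff}$ in Ref.~\cite{RW}. Only $\tilde Y_1$ requires $s\partial_t$ and $t\partial_s$. This proves statement 3 and completes the proof of the theorem.

\subsection{A flag common to all the integrals}

The dependence of the gauge factor on the angular quantum numbers can be removed by changing the polynomial variables. Fix any $\kappa>0$ and put $g=e^{-\kappa r}\prod_{i<n}x_i^{p_i}$. Let $\mathcal P_N$ be the span of the monomials
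\begin{equation}\label{mon}
r^{a}x_n^{b}\,x_1^{2j_1}\cdots x_{n-2}^{2j_{n-2}},\qquad a+b+2(j_1+\dots+j_{n-2})\le N .
\end{equation}
For the hydrogen atom in $E_3$, a flag of this type in the variables $r$ and $x_1^2+x_2^2$ was used by Turbiner and Escobar Ruiz \cite{TE}.

Since $x_{n-1}^2$ is a polynomial in the variables of (\ref{mon}), the functions (\ref{par}) with principal quantum number at most $N$ lie in $g\mathcal P_N$. There are as many of them as there are monomials (\ref{mon}). They are linearly independent, because the eigenvalues of $Q_0$, $Q_1$ and the $Z_l$ distinguish them. (Each $m_l$ exceeds $-1$ and varies in steps of $2$, so $m_l^2$ determines it.) Hence they form a basis of $g\mathcal P_N$. So do the functions (\ref{sph}): count them by putting $b=p_n+2J'_{n-1}$, and distinguish them by $Q_0$, the $Y_j$ and the parity in $x_n$.

It follows that all $2n-1$ operators $Q_0,Q_1,Z_l,Y_j$ preserve the flag $g\mathcal P_0\subset g\mathcal P_1\subset\cdots$. It also follows that (\ref{par}) and (\ref{sph}) span the same space at each energy.

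The same basis shows that no state of negative energy has been missed. Assume $2\sum_{i<n}p_i+n>2$, and take a symmetric realization of $H$ in $L^2$ whose domain contains $g\mathcal P$, where $\mathcal P=\bigcup_N\mathcal P_N$. The space $r^{-1}g\mathcal P$ lies in $L^2$ and contains $g$ times every polynomial even in $x_1,\dots,x_{n-1}$. It is dense, since polynomials are dense in $L^2$ of a measure with an exponential moment \cite[Ch.~3]{DX}. An eigenfunction with energy $E=-\kappa^2/2$ is orthogonal to
\[
(H-E)\,g\mathcal P=r^{-1}(Q_0-2\gamma)\,g\mathcal P .
\]
The codimension of this subspace in $r^{-1}g\mathcal P$ is the number of states (\ref{par}) with energy $E$. The eigenspace therefore has at most that dimension.

\section{Conclusions}

The superintegrability of the Hamiltonian (\ref{ham}) follows from the splitting (\ref{cas}) and the commutator (\ref{Xcom}). Its solution in both coordinate systems, and its hidden algebra, follow from the chain rule and the identity (\ref{key}). No case $n=3$ has to be treated first, and the length of the calculations does not depend on $n$.

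The identity (\ref{key}) also accounts for the shape of the hidden algebra. The operators $\tilde Y_1$ and $\tilde Z_l$ are the same Jacobi operator, up to constants and the values of its parameters. In the variable $z$ it requires only $\aff(1,\mathbb R)$. In the parabolic variables $s$ and $t$, which $Q_0$ and $Q_1$ impose, it requires $\aff(2,\mathbb R)$.

The proof uses the special form of the potential throughout. It does not address the general conjecture of Ref.~\cite{TTW} that maximal superintegrability implies exact solvability.

\end{document}
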